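\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,times,paralist}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\Order}{\mathrm{O}}
\newcommand{\bdist}{\mathsf{bdist}}
\newcommand{\Step}{\mathrm{Step}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\mass}{\mathrm{mass}}
\newcommand{\Sam}{\mathrm{Sam}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\fail}{\mathsf{fail}}
\newcommand{\done}{\mathsf{done}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\VPL}{\textsc{Vpl}}
\newcommand{\VPA}{\textsc{Vpa}}

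\title{Streaming Property Testing of Visibly Pushdown Languages\\ Is Quasi-Polynomial in the Automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A streaming $\eps$-tester reads a word of length $n$ once, and distinguishes the words of a language from those that are $\eps$-far from it. Fran\c{c}ois, Magniez, de Rougemont and Serre gave such a tester for every visibly pushdown language. Its memory is polynomial in $(\log n)/\eps$, but carries a factor $2^{3m^2}$ for an automaton with $m$ states.

Our main result is a tester with one-sided error and memory $m^{\Order(\log(m/\eps))}\log^4 n\,\log\log n$, for every nondeterministic visibly pushdown automaton.

We also prove that memory $m^{\Omega(\log(1/\eps))}$ is necessary when $2^{-m^{1/4}}\le\eps\le 2^{-7}$, even for deterministic automata and two-sided error. So no tester has memory polynomial in $m$, $1/\eps$ and $\log n$. If moreover $\eps\le 1/m$, the two bounds agree up to the constant in the exponent and the polylogarithmic factor in $n$.

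The tester relies on a recursive sampling whose depth is controlled by Strahler numbers. The lower bound relies on the successive decoding of a Reed--Muller code by read-once formulas.
\end{abstract}

\section{Introduction}

Visibly pushdown languages (\VPL) are the word encodings of regular languages of unranked trees~\cite{AM09}. They are recognized by visibly pushdown automata (\VPA), in which the input letter determines whether the stack is pushed, popped or left alone. They describe XML documents that conform to a schema, and the traces of recursive programs. In both uses the automaton comes from a specification and may have many states.

Some {\VPL} need linear memory in the streaming model. In the query model of property testing, parenthesis languages already need polynomially many queries~\cite{PRR03}; see~\cite{JPR26,S26} for recent bounds. \emph{Streaming property testers}~\cite{FKSV02} see the whole input, once, and need only reject inputs that are far from the language. Fran\c{c}ois, Magniez, de Rougemont and Serre~\cite{FMRS16} showed that this makes every {\VPL} tractable. For a {\VPA} with $m$ states, their $\eps$-tester has one-sided error $\eta$ and memory
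\[
\Order\big(m^5\,2^{3m^2}(\log^6 n)(\log 1/\eta)/\eps^4\big).
\]
For automata of constant size, Bathie and Starikovskaya~\cite{BS21} improved this to $\Order(\eps^{-3}\log^5 n\log\log n)$ and proved a lower bound $\Omega(\max(1/\eps,\log n))$.

The exponential factor comes from the \emph{diameter} of the automaton: the shortest balanced word leading from one state to another can have exponential length. Repairing one local defect may require inserting such a word, and so the tester of~\cite{FMRS16} stores factors longer than the diameter. To our knowledge, no bound subexponential in $m$ was known, and a polynomial bound had not been excluded.

In this paper we show that the true dependence is quasi-polynomial. We give a tester with memory $m^{\Order(\log(m/\eps))}\log^4 n\log\log n$, and a lower bound $m^{\Omega(\log(1/\eps))}$. For instance, when $\eps=1/m$ and $n=2^m$, the optimal memory is $m^{\Theta(\log m)}$. The bounds do not match everywhere. For constant $\eps$ we get $m^{\Order(\log m)}$ against a polynomial of degree $\Omega(\log(1/\eps))$, and we leave this gap open. Our tester also improves the bound of~\cite{BS21} for a fixed automaton, but we do not claim that it is optimal in that regime.

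In Section~\ref{sec:dyadic}, we describe an algorithm that compresses one peak for each dyadic interval of the stream. Compressing peaks into relations, and reading a peak slice by slice, are ideas of~\cite{FMRS16}. A binary hierarchy of blocks was used for parenthesis languages in~\cite{MMN14}. Our algorithm remembers only the pending pushes at some marked positions. For the others it accepts any replacement that fits in the room between two marks. This reduces its analysis to a shortest path problem in a layered graph of width $m^2$ (\textbf{Lemma~\ref{robustness}}).

In Section~\ref{sec:short}, we choose the marks in short intervals (\textbf{Theorem~\ref{short}}). This is the central step, and its cost depends only on the logarithm of the length of the interval. Layered graphs of bounded width were tested by Newman~\cite{N02}, with a query bound exponential in the width. Read-once AND/OR formulas were tested in~\cite{FGL12}, with a bound quasi-polynomial in $1/\eps$. Our sampling is closer in shape to the universal trees and Strahler numbers used for parity games~\cite{CDFJLP19,DJT20}.

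In Section~\ref{sec:general}, we handle intervals much longer than the diameter by using strongly connected components, as Alon {\it et al.}~\cite{AKNS00} did for regular languages. We then obtain our tester (\textbf{Theorem~\ref{main}}).

In Section~\ref{sec:lower}, we prove the lower bound (\textbf{Theorem~\ref{lower}} and \textbf{Corollary~\ref{tight}}) by a reduction from Augmented Index. The pushes spell a Reed--Muller codeword. The rest of the stream describes a formula that extracts one coefficient, in the manner of Ar{\i}kan's successive cancellation decoder~\cite{A09}.

\section{Definitions and Preliminaries}\label{sec:prelim}

Logarithms are in base $2$, and $[n]=\{1,\dots,n\}$. The length of a word $u$ is $|u|$. A factor of the input always comes with its positions.

\paragraph{Visibly Pushdown Automata.}
The alphabet $\Sigma$ is divided into push, pop and neutral letters. A {\VPA} is a tuple $\mathcal A=(Q,\Sigma,\Gamma,Q_{in},Q_f,\Delta)$ with three kinds of transitions in $\Delta$. A transition $(p,a,p',\gamma)$ reads a push letter $a$ and pushes $\gamma\in\Gamma$. A transition $(p,b,\gamma,p')$ reads a pop letter $b$ and pops $\gamma$. A transition $(p,c,p')$ reads a neutral letter $c$. We write $m=|Q|\ge2$ and $w=m^2$.

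Pushes and pops are matched like parentheses, and a word is \emph{balanced} if none is unmatched. For a balanced word $B$, let $T(B)\subseteq Q^2$ be the set of pairs $(p,q)$ such that $\mathcal A$ can go from $p$ to $q$ while reading $B$. The language of $\mathcal A$ consists of the balanced words $B$ such that $T(B)$ meets $Q_{in}\times Q_f$. For $\alpha\in Q^2$, let $L_\alpha=\{B:\alpha\in T(B)\}$. The \emph{diameter} $d$ is the least positive integer such that every nonempty $L_\alpha$ has a word of length at most $d$.

\begin{fact}[\cite{FMRS16}]\label{diam}
$d\le 2^{m^2}$.
\end{fact}
\begin{proof}
A shortest word of $L_\alpha$ is empty, or a neutral letter, or of the form $aBb$ or $B_1B_2$, where $B,B_1,B_2$ are shorter and are shortest for their own pairs. So the at most $m^2$ minimal lengths $0=v_1<v_2<\cdots$ satisfy $v_{i+1}\le 2v_i+2$, which gives $v_i\le2^i-2$.
\end{proof}

\paragraph{Balanced Edit Distance.}
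We use the distance of~\cite{FMRS16}. A \emph{balanced edit} inserts or deletes a neutral letter at cost $1$, or a push together with its matching pop at cost $2$. Then $\bdist(u,v)$ is the least cost of turning $u$ into $v$. A word $u$ is \emph{$\eps$-far} from $L$ if $\bdist(u,L)>\eps|u|$.

A relation $R\subseteq Q^2$ \emph{approximates} $B$ \emph{with error} $e<\infty$ if $T(B)\subseteq R$ and $\bdist(B,L_\alpha)\le e$ for all $\alpha\in R$. The composition of approximations of $B_1$ and $B_2$ approximates $B_1B_2$, and the errors add.

\paragraph{Slots and Slicing Graph.}
A \emph{left slot} is a word $Ba$ with $B$ balanced and $a$ a push. A \emph{right slot} is a word $B'b$ with $B'$ balanced and $b$ a pop. For relations $R,R'$, let $\Step(R,a,R',b)$ be the set of pairs $((p,q),(p',q'))$ such that, for some $p_1,q_1,\gamma$,
\[
(p,p_1)\in R,\qquad (p_1,a,p',\gamma)\in\Delta,\qquad (q',q_1)\in R',\qquad (q_1,b,\gamma,q)\in\Delta .
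\]
For a balanced word $X$, we have $\alpha\in T(Ba\,X\,B'b)$ if and only if $(\alpha,\beta)\in\Step(T(B),a,T(B'),b)$ for some $\beta\in T(X)$.

The \emph{slicing graph} $\G$ has vertex set $Q^2$. Its edges are the pairs in $\Step(T(B),a,T(B'),b)$, over all $B,a,B',b$. Each edge has a witness with $|B|,|B'|\le d$. Let $\lambda=m^2(2d+2)$. If $\beta$ is reachable from $\alpha$ in $\G$, then any word of $L_\beta$ can be turned into a word of $L_\alpha$ by inserting at most $\lambda$ letters around it.

\paragraph{Streaming Property Testers.}
A \emph{streaming $\eps$-tester} for $L$ \emph{with one-sided error $\eta$} reads its input once. It always accepts the words of $L$, and rejects $\eps$-far words with probability at least $1-\eta$. With \emph{two-sided error}, it may also reject words of $L$ with probability $\eta$. Memory is counted in bits. As in~\cite{FMRS16}, the tester knows the input length $n$, and the automaton is not counted in its memory. One counter suffices to reject unbalanced inputs, so we assume that the input is balanced.

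\section{Dyadic Algorithm}\label{sec:dyadic}

We pad the input $u$ to a length $N<2n$ that is a power of two. We use a new neutral letter on which every state loops. This does not change membership, and cannot decrease the distance to the language.

We write $(s,t]$ for the set of positions $\{s+1,\dots,t\}$. The \emph{dyadic intervals} are $[N]$ and, recursively, the halves $V^-$ and $V^+$ of each dyadic interval $V$ with $|V|\geq2$. We identify an interval with the factor of $u$ that it carries. A set of positions \emph{delimits} an interval if it contains its first and its last position.

\subsection{Notations and Algorithm Description}

Cut an interval after each letter that is unmatched within it. This gives a sequence of right slots, then a sequence of left slots, then a balanced and possibly empty \emph{tail}. We call these the \emph{parts} of the interval. The algorithm attaches a relation to the balanced word of each part of each dyadic interval. The \emph{summary} of a part is this relation, together with the last letter if the part is a slot. For a single position the relations are exact.

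Let $V$ be dyadic with $|V|\ge2$. Let $k$ be the minimum of the number of left slots of $V^-$ and the number of right slots of $V^+$. The \emph{peak} of $V$ is the balanced factor
\[
P_V=x_1\cdots x_k\;B\;y_k\cdots y_1 .
\]
Here $x_1,\dots,x_k$ are the last $k$ left slots of $V^-$, the word $B$ is the tail of $V^-$, and $y_k,\dots,y_1$ are the first $k$ right slots of $V^+$. The parts of $V$ are those of $V^-$ and $V^+$ outside $P_V$, except that $P_V$ is glued in front of the part of $V^+$ that follows it. The algorithm computes a relation $R_V$ for $P_V$ and composes it with the relation of that part.

To define $R_V$, let $(R_i,a_i)$ and $(R_i',b_i)$ be the summaries of $x_i$ and $y_i$, and let $R$ be the relation of $B$. Set
\[
\mu_i(\alpha,\beta)=\min\big\{|Xa| : Xa\text{ is a left slot and }(\alpha,\beta)\in\Step(T(X),a,R_i',b_i)\big\},
\]
with $\min\emptyset=\infty$. This is the length of the shortest replacement for $x_i$. It depends only on the summary of $y_i$.

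For each $V$, the algorithm independently draws a set $S_V\subseteq V^-$ of \emph{marks} that delimits $V^-$. Its distribution is given in Section~\ref{sec:general}. A left slot of $V^-$ is \emph{marked} if it contains a position of $S_V$. Otherwise it lies strictly between two consecutive marks $t<t'$, and we say that it is in the \emph{gap} $(t,t')$.

\begin{definition}\label{trace}
A \emph{trace} of $P_V$ is a sequence $\alpha_0,\dots,\alpha_k$ in $Q^2$ such that:
\begin{compactenum}[(1)]
\item $\alpha_k\in R$;
\item $(\alpha_{i-1},\alpha_i)\in\Step(R_i,a_i,R'_i,b_i)$ whenever $x_i$ is marked;
\item for each gap $(t,t')$, the sum of $\mu_i(\alpha_{i-1},\alpha_i)$ over the slots $x_i$ in this gap is at most $t'-t$.
\end{compactenum}
The relation $R_V$ is the set of first elements $\alpha_0$ of traces.
\end{definition}

Since $u$ is balanced, the only part of $[N]$ is its tail $u$. The algorithm accepts when the relation of this tail meets $Q_{in}\times Q_f$.

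\begin{proposition}\label{memory}
If $|S_V|\le\kappa$ for all $V$, the algorithm can be run in one pass with $\Order(\kappa\,m^2\log|\Sigma|\log^2N)$ bits of memory.
\end{proposition}
\begin{proof}
We use a recursive procedure. On $V$, it receives the marks that larger intervals have drawn in $V$. It \emph{emits} the summary of each right slot of $V$ as soon as it reads the last letter of that slot. At the end it \emph{returns}:
\begin{compactitem}
\item the number of left slots of $V$, and the summaries of the tail and of the first left slot, if any;
\item for each received mark, whether it lies in a right slot, in the tail or in a left slot, and in the last case the index and the summary of this slot.
\end{compactitem}
This is immediate for a single position. Otherwise the procedure draws $S_V$, calls itself on $V^-$ with the additional marks $S_V$, and forwards what is emitted. It then knows the summary of every marked left slot of $V^-$, and can find the gap of any other one from its index.

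Next it calls itself on $V^+$. It pairs each emitted slot with the last unused left slot of $V^-$, and maintains a table $F$ on $Q^2$. The entry $F(\alpha)$ is the least length spent in the current gap by a valid end of a trace starting at $\alpha$. Initially $F$ is $0$ on $R$ and $\infty$ elsewhere. For a marked slot, the new $F(\alpha)$ is $0$ if some $\beta$ with $F(\beta)<\infty$ satisfies~(2), and $\infty$ otherwise. For a slot in the gap $(t,t')$, it is $\min_\beta(\mu_i(\alpha,\beta)+F(\beta))$, replaced by $\infty$ if this exceeds $t'-t$. This is correct because adjacent unmarked slots are in the same gap.

When the left slots of $V^-$ are exhausted or $V^+$ ends, $R_V$ is the set where $F$ is finite. The part that follows $P_V$ is the next emitted slot, or the first left slot of $V^+$, or the tail of $V^+$. In each case its summary is available, and we compose $R_V$ with it. Later emitted slots are forwarded unchanged. Received marks that lie in $P_V$ are assigned to this part, and the others are renumbered.

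At most $1+\log N$ calls are active at a time. Each holds one table, and is responsible for at most $\kappa$ marks. Each mark is stored once, in $\Order(\log N+m^2+\log|\Sigma|)$ bits. The values $\mu_i$ are computed from the lengths of the shortest words of the $L_\alpha$, which may be capped at $N$.
\end{proof}

\subsection{Algorithm Analysis}

Fix $V$ and all marks drawn for smaller intervals, so that the summaries used in Definition~\ref{trace} are fixed. The \emph{cost graph} of $V$ has a vertex $(t,\alpha)$ for each $\alpha\in Q^2$ and each $t$ that is in $V^-$ or just before it. Its edges are as follows.
\begin{compactitem}
\item If $t$ is the position of $a_i$, there is an edge $(t-1,\alpha)\to(t,\beta)$ of cost $0$ when $(\alpha,\beta)\in\Step(R_i,a_i,R_i',b_i)$, and a \emph{replacement edge} of cost $|x_i|+\mu_i(\alpha,\beta)$ when this number is finite.
\item For every other $t\in V^-$, there is an edge $(t-1,\alpha)\to(t,\alpha)$ of cost $0$.
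\item There is an \emph{insertion edge} $(t,\alpha)\to(t,\beta)$ of cost $\lambda$ when $\beta$ is reachable from $\alpha$ in $\G$.
\end{compactitem}
This graph does not depend on $S_V$. For $I=(s,t]$, let $c_I(\alpha,\beta)$ be the distance from $(s,\alpha)$ to $(t,\beta)$. A \emph{sequence on $I$} is any $z=(z_s,\dots,z_t)$ with values in $Q^2$. We set $\cost_I(z)=c_I(z_s,z_t)$. This is at most the sum of the costs of $z$ on the intervals of any partition of $I$.

\begin{definition}
A sequence $z$ on a dyadic interval $I$ is \emph{consistent} with a set of positions $S$ if $\cost_{\{t\}}(z)=0$ for all $t\in S\cap I$, and $\cost_{J}(z)\le2|J|$ for all dyadic $J\subseteq I$ delimited by $S$.
\end{definition}

We view a trace as a sequence on $V^-$, by letting $z_t=\alpha_i$ when exactly $i$ of the letters $a_1,\dots,a_k$ are at positions up to $t$.

\begin{lemma}\label{consistent}
Every trace of $P_V$ is consistent with $S_V$.
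\end{lemma}
\begin{proof}
If a mark is the position of $a_i$, then $x_i$ is marked and~(2) gives an edge of cost $0$. At any other mark $z$ does not move. Now let $J$ be delimited by $S_V$, and consider the slots $x_i$ with $a_i$ in $J$. The marked ones are crossed at cost $0$. Each unmarked one lies inside $J$, and so does its gap. Hence their lengths sum to at most $|J|$, and by~(3) so do their values $\mu_i(\alpha_{i-1},\alpha_i)$.
\end{proof}

Let $e_V$ be the maximum of $\cost_{V^-}(z)$ over the traces of $P_V$, or $0$ if there is none. By Lemma~\ref{consistent}, $e_V\le2|V^-|$.

\begin{lemma}[Robustness lemma]\label{robustness}
Every relation computed by the algorithm approximates its word. The final relation approximates $u$ with error $2\sum_Ve_V$.
\end{lemma}
\begin{proof}
We show that $R_V$ approximates $P_V$ with error $2e_V$ plus the errors of $R$ and of all $R_i$ and $R_i'$. The lemma follows by induction, since each relation is used at most once.

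A run of $\mathcal A$ on $P_V$ gives a sequence $\alpha_0,\dots,\alpha_k$. It satisfies~(1) and~(2) by induction. It satisfies~(3) because $x_i$ itself witnesses $\mu_i(\alpha_{i-1},\alpha_i)\le|x_i|$. Thus $T(P_V)\subseteq R_V$.

Conversely, take a trace, and a path of cost at most $e_V$ from $\alpha_0$ to $\alpha_k$ across $V^-$. We repair $P_V$ from the inside out. First we edit $B$ into a word of $L_{\alpha_k}$. Then we follow the path backwards, so that at each vertex $(t,\beta)$ the repaired factor is in $L_\beta$.
\begin{compactitem}
\item For an edge of cost $0$ at $a_i$, we edit the balanced words of $x_i$ and $y_i$ so that they have the required transitions. This is paid by the errors of $R_i$ and $R'_i$.
\item For a replacement edge, we edit the balanced word of $y_i$ in the same way. We delete $x_i$ and $b_i$, then insert the replacement slot and $b_i$. This costs a further $|x_i|+\mu_i+2\le2(|x_i|+\mu_i)$.
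\item For an insertion edge, we insert at most $\lambda$ letters around the repaired factor.
\end{compactitem}
The result is a word of $L_{\alpha_0}$.
\end{proof}

In particular, $L_\alpha$ is nonempty for every pair $\alpha$ of a computed relation. Therefore every trace is a walk in $\G$.

\section{The Special Case of Short Intervals}\label{sec:short}

We now choose marks in an interval of length at most $2^h$ so that all consistent sequences are cheap. The only property of the cost graph used in this section is that it has nonnegative integer costs and $w$ vertices per layer.

\begin{theorem}\label{short}
Let $h\ge1$ and $0<\delta\le1/2$. For each dyadic interval $W$ with $|W|\le2^h$, there is a random set $\mathcal S(W)\subseteq W$ that delimits $W$ and has size at most
\[
\big(mh\log(2/\delta)\big)^{\Order(\log(mh/\delta))}
\]
with the following property. For every cost graph, with probability at least $1-\delta$, all sequences $z$ on $W$ consistent with $\mathcal S(W)$ satisfy $\cost_W(z)\le\delta|W|$.
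\end{theorem}

\subsection{Random Sketches}

Set
\[
Z=4w(h+1)^2,\qquad K=\lceil\log(Z/\delta)\rceil,\qquad
\zeta=\min\Big\{\frac{\delta}{w^2},\frac1{2(h+1)}\Big\},\qquad \rho=\lceil2Z\ln(1/\zeta)\rceil .
\]
For a dyadic interval $I\subseteq W$, let $\Sam_0(I)$ consist of the first and last positions of $I$. For $j\ge1$, let $\Sam_j(I)$ be the union of $\rho$ independent \emph{probes}. A probe picks a uniform position $t\in I$. It then takes the union of independent copies of $\Sam_{j-1}(J)$, for all dyadic $J\subseteq I$ such that $J$ or its sibling contains $t$. In particular, it contains a copy of $\Sam_{j-1}(I)$.

We let $\mathcal S(W)=\Sam_K(W)$. A probe uses at most $2h+1$ intervals, so $|\mathcal S(W)|\le2(\rho(2h+1))^K$. This is the size claimed in Theorem~\ref{short}.

\subsection{Thresholds and Ranks}

Let $W=(s_0,t_0]$. Fix a cost graph and $\alpha\in Q^2$, and let $\varphi(t,\beta)$ be the distance from $(s_0,\alpha)$ to $(t,\beta)$. A \emph{threshold} is an integer $\tau\ge0$. A sequence $z$ \emph{crosses} $\tau$ on a dyadic interval $I=(s,t]$ if
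\[
\varphi(s,z_s)\le\tau<\varphi(t,z_t).
\]
A set $S$ \emph{blocks} $\tau$ on $I$ if no sequence on $I$ consistent with $S$ crosses $\tau$ on $I$. Since $\varphi(t,z_t)\le\varphi(s,z_s)+\cost_I(z)$, we have the following properties.
\begin{compactenum}[(B1)]
\item Adding marks preserves blocking. If $S$ blocks $\tau$ on each interval of a partition of $I$ into dyadic intervals, then it blocks $\tau$ on $I$.
\item If $t\in S$, then $S$ blocks every threshold on $\{t\}$.
\item Let $A_I$ be the set of thresholds that lie in $[\varphi(s,\beta),\varphi(s,\beta)+2|I|)$ for some $\beta$. Then $|A_I|\le2w|I|$, and a set that delimits $I$ blocks on $I$ every threshold outside $A_I$.
\item The $2w$ values $\varphi(s,\cdot)$ and $\varphi(t,\cdot)$ cut the thresholds into at most $2w+1$ ranges, the \emph{pieces} of $I$. A set blocks on $I$ either all thresholds of a piece or none.
\end{compactenum}

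By (B4), we may exchange a threshold for any other one in its piece, and a random probe will decide which one is used. For this to work, many thresholds of the piece must be equally easy to block. We measure difficulty by a Strahler number, which we raise whenever too few thresholds share it.

\begin{definition}
The \emph{rank} $r_I(\tau)$ is defined from short intervals to long ones, in two stages.
\begin{compactenum}[(1)]
\item If $\tau\notin A_I$, its rank is $0$. If $\tau\in A_I$ and $|I|=1$, its rank is $1$. Otherwise its rank is the maximum of $r_{I^-}(\tau)$ and $r_{I^+}(\tau)$, plus $1$ if these two are equal.
\item For $j=1,2,\dots$ in this order, and for each piece of $I$: if fewer than $2^{-j}|I|$ thresholds of the piece currently have rank $j$, their rank becomes $j+1$.
\end{compactenum}
The \emph{mass} of $I$ is the sum of $2^{r_I(\tau)}$ over the thresholds of positive rank.
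\end{definition}

Stage~(2) changes nothing once $2^j\ge|I|$. After it, for each $j\ge1$, a piece has either no threshold of rank $j$ or at least $2^{-j}|I|$ of them.

\begin{lemma}\label{mass}
$\mass(I)\le Z|I|$ for every dyadic $I\subseteq W$.
\end{lemma}
\begin{proof}
After stage~(1), a threshold contributes at most what it contributes to the two halves together. The exception is a threshold of $A_I$ with no positive rank in a half, which contributes $2$. These add at most $4w|I|$ by (B3). In stage~(2), each piece and each $j$ add less than $2^{-j}|I|\cdot2^j=|I|$, and at most $h$ values of $j$ are involved. So $\mass(I)$ exceeds the total mass of the halves by at most $(4w+(2w+1)h)|I|\le4w(h+1)|I|$. We sum this over the at most $h+1$ lengths of dyadic intervals in $I$.
\end{proof}

\begin{lemma}[Blocking lemma]\label{blocking}
If $r_I(\tau)\le j$, then $\Sam_j(I)$ blocks $\tau$ on $I$ with probability at least $1-\zeta$.
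\end{lemma}
\begin{proof}
We use induction on $j$. The case $j=0$ is (B3). Let $j\ge1$. If $r_I(\tau)<j$, we use the copy of $\Sam_{j-1}(I)$ contained in a probe. So assume $r_I(\tau)=j$, and let $U$ be the set of thresholds of rank $j$ in the piece of $\tau$. Then $2^j|U|\ge|I|$.

Let $\tau'\in U$. In an interval where $\tau'$ has rank $j$, it has rank at most $j$ in both halves, and rank $j$ in at most one of them. Start from $I$ and move to the half where it has rank $j$, as long as there is one. Let $E(\tau')$ be the interval where this descent stops. Then $\tau'$ has rank less than $j$ in all siblings met on the way, and in both halves of $E(\tau')$ unless $|E(\tau')|=1$.

Let $\mathcal E$ be the family of maximal intervals among the $E(\tau')$ with $\tau'\in U$. They are disjoint. Each $\tau'\in U$ has rank $j$ in the member of $\mathcal E$ that contains $E(\tau')$, because its descent passes through that member. By Lemma~\ref{mass},
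\[
|I|\le2^j|U|\le\sum_{E\in\mathcal E}\mass(E)\le Z\sum_{E\in\mathcal E}|E| .
\]
So, with probability at least $1/Z$, the position $t$ of a probe falls in $E(\tau')$ for some $\tau'\in U$.

Fix such $t$ and $\tau'$. The siblings met by the descent, together with the halves of $E(\tau')$, or with $E(\tau')$ itself if it is a single position, partition $I$ into at most $h+1$ intervals. The probe contains a copy of $\Sam_{j-1}$ for each of them. Each copy blocks $\tau'$ with probability at least $1-\zeta$, by induction or by (B2). By (B1), the probe blocks $\tau'$ on $I$ with probability at least $1-(h+1)\zeta\ge1/2$. It then also blocks $\tau$, by (B4).

Hence each probe succeeds with probability at least $1/(2Z)$. All $\rho$ probes fail with probability at most $e^{-\rho/(2Z)}\le\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{short}]
Let $\alpha,\beta$ be such that $c_W(\alpha,\beta)>\delta|W|$, and define $\varphi$ from $\alpha$. There are more than $\delta|W|$ thresholds $\tau\le\delta|W|$, and every sequence from $\alpha$ to $\beta$ crosses all of them on $W$. Since $2^K\delta\ge Z$, Lemma~\ref{mass} shows that one of them has rank at most $K$ in $W$. By Lemma~\ref{blocking}, with probability at least $1-\zeta$ no sequence consistent with $\mathcal S(W)$ goes from $\alpha$ to $\beta$. We conclude by a union bound over the $w^2$ choices of $(\alpha,\beta)$.
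\end{proof}

\section{Algorithm for General Instances}\label{sec:general}

\subsection{The Algorithm}

Let $\eps_0=\eps/72$ and $\eps_1=\eps_0/\log N$. Let $\Lambda=2^h$ be the least power of two with $\Lambda\ge\lambda/\eps_0$, and let $\delta=\eps_0/h$. We use the sets $\mathcal S(\cdot)$ of Theorem~\ref{short} with these values of $h$ and $\delta$. A \emph{window} is a dyadic interval of length $\Lambda$. Finally, let $g=\Order((w/\eps_1)\log(w/\eps_1))$ be a power of two such that
\[
6w\theta\le\eps_1g,\qquad\text{where }\theta=2\ln(wg^2/\eps_1).
\]
We run the algorithm of Section~\ref{sec:dyadic} with the following marks, all choices being independent.
\begin{compactitem}
\item If $|V^-|<\Lambda$, then $S_V=\mathcal S(V^-)$.
\item If $\Lambda\le|V^-|\le g\Lambda$, then $S_V$ is the union of $\mathcal S(W)$ over the windows $W\subseteq V^-$.
\item If $|V^-|>g\Lambda$, we cut $V^-$ into $g$ \emph{blocks} of equal length. In each block $G$ we pick a uniform window $W$. We mark $\mathcal S(W)$, and the first and last positions of every dyadic $I$ with $W\subseteq I\subseteq G$.
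\end{compactitem}
We can now state our main result. Its proof uses Lemmas~\ref{long} and~\ref{count} below.

\begin{theorem}\label{main}
Let $\mathcal A$ be a {\VPA} with $m\ge2$ states and diameter $d$, and let $0<\eps,\eta\le1/2$. The language of $\mathcal A$ has a streaming $\eps$-tester with one-sided error $\eta$ and memory
\[
\Order\big(F\cdot\log^4n\,\log\log n\cdot\log|\Sigma|\cdot\log(1/\eta)\big),
\qquad F=\min\big\{m^{\Order(\log(m/\eps))},\ m^6d\,\eps^{-2}\log(m/\eps)\big\}.
\]
\end{theorem}

\subsection{Final Analysis}

When $|V^-|\ge\Lambda$, let $\nu_V$ be the number of windows that contain one of the pushes $a_1,\dots,a_k$ of $P_V$. Below, expectations are over $S_V$, with the cost graph of $V$ fixed.

\begin{lemma}\label{long}
If $|V^-|<\Lambda$, then $\E[e_V]\le3\delta|V^-|$. Otherwise $\E[e_V]\le3\eps_1|V^-|+3\eps_0\Lambda\nu_V$.
\end{lemma}
\begin{proof}
On an interval $W$ marked with $\mathcal S(W)$, every trace costs at most $2|W|$. With probability at least $1-\delta$, every trace costs at most $\delta|W|$. So the largest cost on $W$ has expectation at most $3\delta|W|$. A trace costs nothing on a window that contains no $a_i$. This settles the case $|V^-|\le g\Lambda$.

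Assume $|V^-|>g\Lambda$. Let $C$ be a strongly connected component of $\G$. For a dyadic interval $I$ with $|I|\ge\Lambda$, let $c_I(C)=\min_{\alpha,\beta\in C}c_I(\alpha,\beta)$. Call $I$ \emph{bad for $C$} if $c_I(C)>2|I|$, or if $I$ is a window and $c_I(C)>\delta\Lambda$. Let $f_C(G)$ be the fraction of the block $G$ covered by its subintervals that are bad for $C$.

Say that $G$ \emph{excludes} $C$ if no sequence on $G$ that is consistent with the marks of $G$ stays in $C$. Suppose that the window chosen in $G$ lies in a bad interval $I\subseteq G$. If $c_I(C)>2|I|$, then $G$ excludes $C$ because $I$ is delimited. Otherwise $I$ is the chosen window, and $G$ excludes $C$ with probability at least $1-\delta$ by Theorem~\ref{short}. So $G$ excludes $C$ with probability at least $f_C(G)/2$, independently of the other blocks.

Consider a component $C$ and a range of consecutive blocks with $\sum f_C(G)\ge\theta$. The probability that none of these blocks excludes $C$ is at most $e^{-\theta/2}$. There are at most $wg^2$ such choices. So, except with probability $\eps_1$, every such range has a block that excludes $C$. The exceptional event contributes at most $2\eps_1|V^-|$ to $\E[e_V]$. From now on we assume that it does not occur.

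Let $z$ be a trace. As a walk in $\G$, it changes component in fewer than $w$ blocks, and it costs at most $2|G|$ on each of these. The other blocks form at most $w$ ranges. In each range $z$ stays in one component $C$, and therefore $\sum f_C(G)<\theta$.

Let $G$ be a block of such a range. It is not bad for $C$, as it is longer than a window and $\cost_G(z)\le2|G|$. Take the parents of the maximal bad subintervals of $G$, and keep the maximal ones among them. They are not bad, they cover all bad subintervals, and their total length is at most $2f_C(G)|G|$. Complete them with windows into a partition of $G$. These windows are not bad either.

We build a path across $G$ with the same endpoints as $z$. On an interval $I$ of the partition that contains no $a_i$, it stays in place at no cost. On any other one, it takes an insertion edge inside $C$ and then a path of cost $c_I(C)$. If there was at least one such interval, it ends with one more insertion edge. Let $\nu$ be the number of windows of $G$ that contain some $a_i$. The path uses at most $2\nu$ insertion edges, so
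\[
\cost_G(z)\le4f_C(G)|G|+(\delta\Lambda+2\lambda)\nu\le4f_C(G)|G|+3\eps_0\Lambda\nu .
\]
Summing over all blocks gives
\[
\cost_{V^-}(z)\le(2w+4w\theta)\frac{|V^-|}{g}+3\eps_0\Lambda\nu_V\le\eps_1|V^-|+3\eps_0\Lambda\nu_V.\qedhere
\]
\end{proof}

A window may be counted in $\nu_V$ for many intervals $V$, but not on average.

\begin{lemma}\label{count}
$\sum_V\nu_V\le2N/\Lambda$.
\end{lemma}
\begin{proof}
Fewer than $N/\Lambda$ intervals $V$ satisfy $|V^-|\ge\Lambda$. For each of them, at most one window contains $a_1$. Any other window counted in $\nu_V$ lies inside $P_V$. All its pushes are then matched within $V$, so it is not counted for any larger interval. Thus each window is counted at most once in this second way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{robustness}, words of the language are always accepted, and an accepted word is at distance at most $2\sum_Ve_V$ from the language. For each length of $V$, the sizes $|V^-|$ sum to $N/2$. At most $h$ lengths have $|V^-|<\Lambda$. So Lemmas~\ref{long} and~\ref{count} give
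\[
\E\Big[\sum_Ve_V\Big]\le3\delta h\,\frac N2+3\eps_1\log N\,\frac N2+6\eps_0N=9\eps_0N\le\frac{\eps n}4 .
\]
By Markov's inequality, an $\eps$-far word is accepted with probability at most $1/2$. We run $\lceil\log(1/\eta)\rceil$ independent copies, and accept if they all do.

It remains to bound the memory. Let $\sigma$ be the largest size of a set $\mathcal S(W)$. Clearly $\sigma\le\Lambda=\Order(m^2d/\eps)$. By Fact~\ref{diam}, $h=\Order(m^2+\log(1/\eps))$. If $\eps\ge2^{-m^2}$, then $h$ and $\log(2/\delta)$ are $\Order(m^2)$, and Theorem~\ref{short} gives $\sigma\le m^{\Order(\log(m/\eps))}$. If $\eps<2^{-m^2}$, then $\Lambda\le\eps^{-\Order(1)}$ and the same bound holds.

Each $S_V$ has at most $\kappa=\Order(g(\sigma+\log N))$ marks, where $g=\Order(m^2\eps^{-1}\log(m/\eps)\log n\log\log n)$. By Proposition~\ref{memory}, one copy uses
\[
\Order\big(m^4\sigma\,\eps^{-1}\log(m/\eps)\cdot\log^4n\,\log\log n\cdot\log|\Sigma|\big)
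\]
bits. This also covers the recursion of depth $K$ that draws the marks.
\end{proof}

\section{Lower Bound}\label{sec:lower}

We now show that the quasi-polynomial dependence cannot be avoided. The notation of this section is independent of the previous three.

\begin{theorem}\label{lower}
For every $h\ge1$ there is a deterministic {\VPA} with $\Order(h^3)$ states and $\Order(h^2)$ letters with the following property. Let $D\in[h]$, $\eps\le4^{-D}/(18D+4)$ and $n\ge(9D+2)4^h$. Then every streaming $\eps$-tester for its language on inputs of length $n$ needs $\Omega\big(\binom hD\big)$ bits of memory, even with two-sided error $1/3$.
\end{theorem}

\begin{corollary}\label{tight}
Let $m$ be large enough, $2^{-m^{1/4}}\le\eps\le2^{-7}$ and $n\ge2^m$. Some deterministic {\VPA} with at most $m$ states and $m$ letters requires memory $m^{\Omega(\log(1/\eps))}$. In particular, no bound of the form $f(\eps)\,(m\log n)^{\Order(1)}$ is possible. If moreover $\eps\le1/m$ and $\log n\le m^{\Order(1)}$, the optimal memory for automata of this size and error $1/3$ is $m^{\Theta(\log(1/\eps))}$.
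\end{corollary}
\begin{proof}
Take $h=\Theta(m^{1/3})$ and $D=\lfloor\log(1/\eps)/7\rfloor$. Then $4^D(18D+4)\le2^{7D}\le1/\eps$, and $\binom hD\ge(h/D)^D=m^{\Omega(D)}$. The upper bound is Theorem~\ref{main}.
\end{proof}

We reduce from Augmented Index. Alice holds $\ell$ bits, and Bob holds an index together with all the bits before it. Alice sends one message, and Bob must output the indexed bit. Every randomized protocol with error $1/3$ sends $\Omega(\ell)$ bits~\cite{MNSW98,BJKK04}.

\subsection{Hard Formulas}

We index Alice's bits $b_\pi$ by the $D$-subsets $\pi$ of $[h]$. We write $\pi'\prec\pi$ when the least element of their symmetric difference is in $\pi'$; this is a total order. Let $t^\pi=\prod_{j\in\pi}t_j$. Bob's index is $\pi=\{j_1<\dots<j_D\}$, and we set $j_{D+1}=h+1$. Alice and Bob respectively know the polynomials over $\mathbb F_2$
\[
f=\sum_{\pi'}b_{\pi'}t^{\pi'}\qquad\text{and}\qquad f_\prec=\sum_{\pi'\prec\pi}b_{\pi'}t^{\pi'}.
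\]

We define a monotone formula on the complete $4$-ary tree of height $h$. A node of height $j$ has an \emph{address} $(t_{j+1},\dots,t_h)$. Its four children extend this address with $t_j=0,1,0,1$. Each node also has a \emph{target} $c\in\mathbb F_2$, which is $0$ at the root.
\begin{compactitem}
\item A node of height $j\in[h]\setminus\pi$ is the AND of its children, which all have target $c$.
\item A node of height $j\in\pi$ is called a \emph{gate}. Its children have targets $0,c,1,1+c$. The first two children form a \emph{half}, and so do the last two. The gate is true if both children of some half are true.
\item A leaf with address $t$ carries Alice's bit $x=f(t)$ and Bob's bit $y=f_\prec(t)+c$. It is true if $x=y$.
\end{compactitem}

\begin{lemma}\label{formula}
If $b_\pi=0$, the root is true. If $b_\pi=1$, at least $4^{h-D}$ leaves must be turned true to make the root true.
\end{lemma}
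\begin{proof}
Let $f_j(t_{j+1},\dots,t_h)$ be the sum of $b_{\pi'}t^{\pi'\setminus[j]}$ over all $\pi'\succeq\pi$ with $\pi'\cap[j]=\pi\cap[j]$. Then $f_0=f+f_\prec$ and $f_h=b_\pi$. If $j\in\pi$, then $f_j=f_{j-1}|_{t_j=0}+f_{j-1}|_{t_j=1}$. If $j\notin\pi$, no set $\pi'$ occurring in $f_{j-1}$ contains $j$, since it would precede $\pi$. In that case $f_j=f_{j-1}$.

By induction, a node of height $j$ is true exactly when $f_j$ at its address equals its target. In particular, all four children of a false AND node are false. A false gate has a false child in each half. So the number of leaves to be turned is multiplied by at least $4$ at each of the $h-D$ heights outside $\pi$, and does not decrease at the others.
\end{proof}

\subsection{Evaluation by a Finite Automaton}

We write the formula as a weighted word. A \emph{leaf letter} $(x,y,i)$ has \emph{tag} $i\in[h]$ and weight $1$. It is true if $x=y$. A \emph{heavy letter} is a \emph{wall} or a \emph{toll}. It has a \emph{level} $j\in[h]$, a tag in $\{j+1,\dots,h+1\}$, and weight $4^j$.

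A leaf is encoded by $(x,y,j_1)$, and an AND node by the concatenation of the encodings of its children. A gate of height $j_r$ with children $v_1,\dots,v_4$ is encoded by
\[
\mathrm{wall}\ \ \enc(v_1)\,\enc(v_2)\ \ \mathrm{toll}\ \ \enc(v_3)\,\enc(v_4)\ \ \mathrm{wall},
\]
where the three heavy letters have level $j_r$ and tag $j_{r+1}$. Each of them weighs as much as all the leaves of the gate.

The deterministic finite automaton $\mathcal D$ depends only on $h$. Its states are $\ok$, which is initial and final, and $\fail_j$ and $\done_j$ for $j\in[h+1]$. It has only the following transitions.
\begin{compactitem}
\item State $\ok$ loops on walls and on true leaf letters. It goes to $\fail_i$ on a false leaf letter with tag $i$, and to $\done_j$ on a toll of level $j$.
\item States $\fail_j$ and $\done_j$ loop on all letters with tag at most $j$.
\item State $\fail_j$ goes to $\ok$ on a toll of level $j$, and to $\fail_i$ on a wall of level $j$ and tag $i$.
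\item State $\done_j$ goes to $\ok$ on a wall of level $j$.
\end{compactitem}

Let $M\ge1$, and let $z$ be the encoding of the root repeated $M$ times. The \emph{weighted distance} between two words is the least total weight of deletions and insertions that turn one into the other.

\begin{lemma}\label{rigid}
If $b_\pi=0$, then $\mathcal D$ accepts $z$. If $b_\pi=1$, every word accepted by $\mathcal D$ is at weighted distance at least $M4^{h-D}$ from $z$.
\end{lemma}
\begin{proof}
Let $v$ be a node, and let $j_r$ be the least of $j_1,\dots,j_{D+1}$ above its height. All tags in $\enc(v)$ are at most $j_r$. We claim that $\enc(v)$ leads from $\ok$ to $\ok$ if $v$ is true, and to $\fail_{j_r}$ otherwise. This is clear for a leaf, and follows by induction for an AND node. At a gate of height $j$, a true first half leads through $\done_j$ to $\ok$. A false first half leads through $\fail_j$ back to $\ok$ at the toll, and then the second half decides. This proves the claim, and the first statement follows from Lemma~\ref{formula}.

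Now let $b_\pi=1$, and let $z'$ be accepted by $\mathcal D$. Consider an excursion of $\mathcal D$ away from $\ok$ on $z'$. It reads either a factor $s$ followed by a toll, or a toll followed by a factor $s$ and a wall. We call $s$ a \emph{stretch}, and this toll the toll of $s$. If the toll has level $j$, all tags in $s$ are at most $j$, because the index of $\fail$ only increases during an excursion. Every false leaf letter of $z'$ is in a stretch, and different stretches have different tolls.

Fix an alignment of $z$ and $z'$, in which letters are kept, deleted or inserted, and let $e$ be its weighted cost. Call a gate \emph{damaged} if one of its three heavy letters is deleted.

Consider a stretch $s$ that contains a kept leaf, and let $j$ be the level of its toll. Then $j\ge j_1$, so $j_r\le j<j_{r+1}$ for some $r\in[D]$. Suppose that some kept leaf of $s$ lies in a half $H$ of an undamaged gate $v$ of height $j_r$. The two heavy letters around $H$ are kept and have tag $j_{r+1}>j$. Hence $s$ lies strictly between them, and $v$ and $H$ are determined by $s$. There are two cases.
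\begin{compactitem}
\item The toll of $s$ is inserted. We then call $v$ \emph{bought}.
\item The toll of $s$ is kept. It is adjacent to $s$, and the heavy letters inside $H$ have level less than $j$. So it is the toll of $v$. We then call $H$ \emph{waived}.
\end{compactitem}
A gate has only one toll, so at most one of its halves is waived.

Let $Y$ consist of the deleted leaves and of all leaves of damaged or bought gates. Charge each damaged gate to a deleted heavy letter of its own, and each bought gate to the inserted toll. No letter is charged twice, and each weighs at least the number of leaves of its gate. Thus $|Y|\le e$.

A false leaf outside $Y$ is kept, so it is in a stretch. Its gate of height $j_r$, with $r$ as above, is neither damaged nor bought. So this leaf lies in a waived half. Now turn all leaves of $Y$ true. By induction on the height, every node that lies in no waived half is true, since each gate has a half that is not waived. In particular all $M$ roots are true, and Lemma~\ref{formula} gives $e\ge|Y|\ge M4^{h-D}$.
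\end{proof}

\subsection{Reduction to Streaming Testers}

We replace each heavy letter by a complete binary tree. A {\VPA} can check the size of this tree with few states, and the size makes it expensive to insert or delete.

The pushes are $0$, $1$ and $\langle$. The pops are $\rangle$ and the pairs $(y,i)$. The neutral letters are the heavy letters and a blank $\square$. For a heavy letter $c$, let $X_0(c)=c$ and $X_{i+1}(c)=\langle\,X_i(c)\,X_i(c)\,\rangle$. Given a word $z'$ of leaf letters and heavy letters, let $U(z')$ be the concatenation of two words:
\begin{compactenum}[(1)]
\item the bits $x$ of the leaf letters of $z'$, in reverse order;
\item the word $z'$ with each $(x,y,i)$ replaced by the pop $(y,i)$, and each heavy letter $c$ of level $j$ by $X_{2j}(c)$.
\end{compactenum}
Let $L=\{U(z')\,\square^i:\ z'\text{ is accepted by }\mathcal D,\ i\ge0\}$.

A deterministic {\VPA} with $\Order(h^3)$ states recognizes $L$. It pushes the initial bits, and then simulates $\mathcal D$, recovering $x$ from the stack at each pop $(y,i)$. On $\langle$ it pushes its current state. Inside a tree, its state records what was read since the last open $\langle$. This is either nothing, or one or two copies of some $X_i(c)$ with $i<2h$. On $\rangle$ it checks that two copies were read, and updates the popped state. If that is a state of $\mathcal D$, it checks that the height of the tree is twice the level of $c$ and applies the transition on $c$.

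\begin{lemma}\label{transfer}
The distance $\bdist(U(z)\,\square^i,U(z')\,\square^{i'})$ is at least the weighted distance between $z$ and $z'$.
\end{lemma}
\begin{proof}
The \emph{projection} of a balanced word lists, in order, its heavy letters and a letter $(x,y,i)$ for each pop $(y,i)$ matched with a bit $x$. A balanced edit does not change how the other letters are matched. So it inserts or deletes at most one letter of the projection. The projection of $U(z)\,\square^i$ is $z$ with each letter repeated as many times as its weight, and likewise for $z'$.

It remains to turn a common subsequence of the two projections, of length $\ell$, into a common subsequence of $z$ and $z'$ of weight at least $\ell$. This is a lemma of~\cite{ABV15}, for which we include a proof. List in order the aligned pairs that carry a given letter, of weight $\omega$. Those that come from one occurrence in $z$, or one occurrence in $z'$, are consecutive in this list and number at most $\omega$. Keep the pairs numbered $1,\omega+1,2\omega+1,\dots$ They use distinct occurrences on both sides, and their total weight is at least the length of the list. We do this for every letter.
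\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
A heavy letter of level $j$ becomes a word of length less than $3\cdot4^j$, and there are $4^{h-j}$ gates at each height $j\in\pi$. So each copy of the root contributes at most $n_0=(9D+2)4^h$ letters to $U(z)$. Let $M=\lfloor n/n_0\rfloor>n/(2n_0)$, and let $u$ be $U(z)$ padded with blanks to length $n$.

If $b_\pi=0$, then $u\in L$. If $b_\pi=1$, Lemmas~\ref{rigid} and~\ref{transfer} give
\[
\bdist(u,L)\ge M4^{h-D}>\frac{4^{-D}\,n}{18D+4}\ge\eps n .
\]
The initial bits of $u$ depend only on $f$, and the rest of $u$ depends only on $\pi$ and $f_\prec$. Alice runs the tester on her part and sends its memory to Bob, who completes the run. This solves Augmented Index on $\binom hD$ bits.
\end{proof}

\end{document}
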